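\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem,esint,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\va}{\varepsilon}
\newcommand{\om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
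\newtheorem{cor}[lem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\title[Endpoint estimates for Ginzburg--Landau-type minimizers]{Endpoint Estimates for Minimizers of Ginzburg--Landau-Type Functionals:\\ Lipschitz Domains and $H^{1/2}$ Boundary Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider minimizers of a Ginzburg--Landau-type functional with compact vacuum manifold $\cN$ on a bounded Lipschitz domain in $\R^n$, $n\geq3$. If $\pi_1(\cN)$ is finite, we bound the gradient in weak $L^2$, and the potential energy, up to the boundary and uniformly in $\va$, for general $H^{1/2}$ boundary data. Weak $L^2$ is optimal in the Lorentz scale. The interior versions of the estimates hold for all bounded local minimizers, with no assumption on their energy. If $\pi_1(\cN)$ is infinite, we construct an $H^{1/2}$ datum whose minimizers are unbounded in $W^{1,q}$ for every $q>\frac n{n-1}$. The global estimate therefore characterizes the vacuum manifolds with finite fundamental group.
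\end{abstract}

\subjclass[2020]{35Q56, 49N60, 58E20}
\keywords{Ginzburg--Landau-type functional, weak-$L^2$ estimate, Lipschitz domain, harmonic map, fundamental group}

\maketitle

\section{Introduction}

\subsection{Background and problem setting}

Let $n\geq3$, let $\cN\subset\R^m$ be a smooth closed connected submanifold, and let $f\in C^\infty(\R^m,[0,+\infty))$ vanish exactly on $\cN$. For $A\subset\R^n$ and $\va>0$, the energy and its potential part are
\[
E_\va(u,A):=\int_Ae_\va(u),\qquad e_\va(u):=\frac12|\na u|^2+\frac{f(u)}{\va^2},\qquad \cP_\va(u,A):=\int_A\frac{f(u)}{\va^2}.
\]
We work with the structural hypotheses of Canevari, Fu, and Wang \cite{CFW26b}.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} The group $\pi_1(\cN)$ is finite.
\item\label{H2} For some $R_0>0$, one has $y\cdot Df(y)\geq0$ whenever $|y|\geq R_0$.
\item\label{H3} At each $y\in\cN$, the Hessian $D^2f(y)$ is positive definite on $(T_y\cN)^\perp$.
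\end{enumerate}
Hypotheses \ref{H2} and \ref{H3} are always in force. We fix a closed ball $\BB=\{|y|\leq R\}$, of arbitrarily large radius $R\geq R_0$, which contains the $1$-neighborhood of $\cN$.

A defect of codimension two has energy of order $|\log\va|$, and the gradient decays like the inverse of the distance to it. The best uniform bound one can expect for $\na u_\va$ is thus in the space $L^{2,\infty}$, where
\[
\|F\|_{L^{2,\infty}(A)}^2:=\sup_{\lambda>0}\lambda^2|\{x\in A:|F(x)|>\lambda\}|.
\]
In the plane, such bounds are due to Serfaty and Tice \cite{ST08} for $\cN=\mathbb S^1$, and to Monteil, Rodiac, and Van Schaftingen \cite{MRS21} for general $\cN$. In higher dimensions, minimizers of the complex model were analyzed by Lin and Rivi\`ere \cite{LR99}. For $\mathbb S^1$-valued $H^{1/2}$ data, Bethuel, Bourgain, Brezis, and Orlandi \cite{BBBO01} proved global $W^{1,q}$-bounds for $q<\frac n{n-1}$. Interior bounds for $q<2$ and for the potential are found in \cite{BBM04,BOS05}.

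For targets with finite fundamental group, the theory in dimension $n\geq3$ starts with Canevari's study \cite{Can17} of the Landau--de Gennes model. It was extended to all dimensions and all $\cN$ satisfying \ref{H1} in \cite{CFW26a}. For the three-dimensional Landau--de Gennes model, Fu, Wang, and Wang \cite{FWW25} obtained interior bounds on the potential and in $W^{1,q}$, $q<2$. These interior results assume a logarithmic bound on the energy. For $p$-harmonic maps in dimension three with $H^{1/2}$ data, Bulanyi, Van Schaftingen, and Van Vaerenbergh \cite{BSV25} proved $W^{1,q}$-bounds, $q<2$, weighted by the distance to the boundary, as $p\to2^-$.

The closest earlier work is \cite{CFW26b}. Its Theorem~3 gives global bounds on the potential and in $W^{1,q}$, $q<2$. There $\om\subset\R^3$ is a strongly convex $C^{2,1}$ domain, and the $C^2$ boundary data have finitely many singular points with a prescribed local profile. We reach the endpoint $L^{2,\infty}$, and we do so in every dimension $n\geq3$, on every Lipschitz domain, and for the following class of data.

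\begin{defn}
Let $\om\subset\R^n$ be a bounded Lipschitz domain. For $g\in H^{1/2}(\pa\om,\BB)$, set
\[
\Lambda_\va(g):=1+\|g\|_{H^{1/2}(\pa\om)}^2+\frac1\va\int_{\pa\om}f(g)\ud\HH^{n-1}.
\]
A minimizer with datum $g$ is a minimizer of $E_\va(\cdot,\om)$ among the maps in $H^1(\om,\R^m)$ with trace $g$.
\end{defn}

\begin{mainthm}\label{thmA}
Assume \ref{H1}, and let $\om\subset\R^n$ be a bounded Lipschitz domain. For any $\va\in(0,1)$, any $g\in H^{1/2}(\pa\om,\BB)$, and any minimizer $u$ with datum $g$,
\begin{equation}\label{main}
\|\na u\|_{L^{2,\infty}(\om)}^2+\frac1{\va^2}\int_\om f(u)+\frac{E_\va(u,\om)}{1+|\log\va|}\leq C\Lambda_\va(g),
\end{equation}
where $C>0$ depends only on $f$, $R$, and $\om$.
\end{mainthm}

\begin{rem}
The data of \cite{CFW26b} are bounded in $L^\infty$ and in $W^{1,3/2}(\pa\om)\subset H^{1/2}(\pa\om)$. For small $\va$, they are $\cN$-valued outside finitely many balls of radius $\va$. Hence $\Lambda_\va(g_\va)\leq C$, and Theorem~\ref{thmA} contains \cite[Theorem~3]{CFW26b}.
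\end{rem}

In the interior, the estimates need no information on the boundary values or on the energy.

\begin{mainthm}\label{thmB}
Assume \ref{H1}, and let $\va,r>0$. If $u\in H^1_{\mathrm{loc}}(B_{2r},\BB)$ minimizes $E_\va$ with respect to compactly supported perturbations, then
\[
\|\na u\|_{L^{2,\infty}(B_r)}^2+\frac1{\va^2}\int_{B_r}f(u)+\frac{E_\va(u,B_r)}{\log(2+r/\va)}\leq Cr^{n-2},
\]
where $C>0$ depends only on $f$, $R$, and $n$.
\end{mainthm}

We deduce a convergence theorem of the same type as \cite[Theorem~1]{CFW26b}.

\begin{mainthm}\label{thmC}
In the setting of Theorem~\ref{thmA}, let $\va_j\to0^+$, and let $u_j$ be minimizers of $E_{\va_j}$ with data $g_j$ such that $\Lambda_{\va_j}(g_j)\leq\Lambda$. Along a subsequence, the following hold.
\begin{enumerate}[label=$(\arabic*)$]
\item $u_j\to u_*$ strongly in $W^{1,q}(\om)$ for all $q\in[1,2)$. The limit is $\cN$-valued, its trace is $\lim g_j$, and $\|\na u_*\|_{L^{2,\infty}(\om)}^2\leq C\Lambda$.
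\item The measures $|\log\va_j|^{-1}e_{\va_j}(u_j)\ud x$ converge weakly${}^*$ in $\om$ to a measure $\mu_*$. Its support $S_*\subset\om$ satisfies $\HH^{n-2}(S_*)\leq C\Lambda$, and
\[
C^{-1}r^{n-2}\leq\mu_*(B_r(x))\leq Cr^{n-2}\quad\text{if }x\in S_*\text{ and }B_{2r}(x)\subset\om.
\]
\item $u_j\to u_*$ strongly in $H^1_{\mathrm{loc}}(\om\setminus S_*)$, and $u_*$ is a minimizing harmonic map in $\om\setminus S_*$.
\end{enumerate}
The constant $C$ does not depend on $\Lambda$.
\end{mainthm}

Our last theorem shows that Theorem~\ref{thmA} fails for every $\cN$ that violates \ref{H1}.

\begin{mainthm}\label{thmD}
Assume that $\pi_1(\cN)$ is infinite, and let $\om\subset\R^n$ be any bounded Lipschitz domain. There is $g\in H^{1/2}(\pa\om,\cN)$, locally Lipschitz away from one point, such that all minimizers $u_\va$ with datum $g$ satisfy
\[
\lim_{\va\to0^+}\|\na u_\va\|_{L^q(\om)}=+\infty\quad\text{for every }q>\frac n{n-1}.
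\]
\end{mainthm}

\begin{rem}
Some comments on the scope of these results are in order.
\begin{enumerate}
\item The space $L^{2,\infty}$ is optimal whenever $S_*\neq\emptyset$, as is the case for the data of \cite{CFW26b}. Indeed, on some ball $B\Subset\om$ we then have $\int_B|\na u_j|^2\geq c|\log\va_j|$ and $|\na u_j|\leq C/\va_j$. H\"older's inequality for the measure $\mathrm d\lambda/\lambda$ on $(1,C/\va_j)$ gives $\|\na u_j\|_{L^{2,s}(B)}\geq c|\log\va_j|^{1/s}$ for $2\leq s<\infty$.
\item The energy hypothesis of \cite{CFW26a} follows from \eqref{main}. The main theorem of that paper thus adds to Theorem~\ref{thmC} that $\mu_*$ is the weight of a stationary rectifiable varifold with quantized density, and that the convergence is locally uniform away from $S_*$ and the singular set of $u_*$.
\item We do not extend the description of $S_*$ as a finite minimizing network, \cite[Theorems~2 and~4]{CFW26b}, to our setting. Theorem~\ref{thmD} also leaves open whether \ref{H1} is needed for the special data of \cite{CFW26b}.
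\end{enumerate}
\end{rem}

\subsection{Organization of this paper}

Section~\ref{secpre} lists the known facts that we use. In Section~\ref{secluc}, we build competitors on cubical grids, in the manner of Luckhaus \cite{Luc88}. In Section~\ref{secclear}, they yield a universal energy bound and the clearing-out property for quasiminimizers. Section~\ref{secsing} treats compactness and proves a unique continuation property.

The two main steps are in Sections~\ref{secpot} and~\ref{secgrad}. For rough data we have no boundary monotonicity formula. Instead, in Section~\ref{secpot}, we extend $u$ across $\pa\om$, observe that the extension is almost minimizing, and compare it with the minimizer of a weighted functional. This controls the energy near $\pa\om$ and gives the potential bound. In Section~\ref{secgrad}, the potential bound allows us to lift $u$ to the universal cover outside a set of small capacity, at every scale. An iteration over scales then gives the weak-$L^2$ bound and Theorems~\ref{thmA}--\ref{thmC}. Theorem~\ref{thmD} is proved in Section~\ref{secsharp}.

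\subsection{Notations and conventions}

\begin{itemize}
\item Constants $c,C>0$ may depend on $n,f,R$, and on $\om$ when a domain is given. Further dependence is indicated by subscripts or stated in the text.
\item $Q_r(x):=x+(-r,r)^n$ and $Q_r:=Q_r(0)$. For a cube $D$, we write $\ell(D)$ for its side and $kD$ for the concentric cube of side $k\ell(D)$.
\item $\delta(y):=\dist(y,\cN)$, $L_\va(r):=\log(2+r/\va)$, and $q_0:=\frac{2n}{n+2}$.
\item $\pi:\wt\cN\to\cN$ is the Riemannian universal covering. Under \ref{H1}, $\wt\cN$ is compact, and we embed it isometrically in a Euclidean space.
\item Rescaling $Q_r(x)$ to $Q_1$ replaces $\va$ by $\va/r$ and multiplies energies by $r^{2-n}$.
\item Hypothesis \ref{H1} is assumed in Sections~\ref{secluc}--\ref{secgrad}, unless stated otherwise.
\end{itemize}

\section{Preliminaries}\label{secpre}

\subsection{The potential and the minimizers}

By \ref{H3}, there is $\delta_0\in(0,1)$ such that the nearest-point projection $\Pi$ onto $\cN$ is smooth near the closure of $\cT:=\{\delta<\delta_0\}$, and
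\begin{equation}\label{fdelta}
c\delta^2\leq f\leq C\delta^2\ \text{ on }\BB,\qquad Df(y)\cdot(y-\Pi y)\geq c\delta(y)^2\ \text{ for }y\in\cT.
\end{equation}
On an interval $I$, one has $\sup_I\varphi^2\leq|I|^{-1}\int_I\varphi^2+2\int_I|\varphi\varphi'|$. Taking $\varphi=\delta(z)$ gives
\begin{equation}\label{trace}
\sup_I\delta(z)^2\leq C\va E_\va(z,I)\quad\text{if }|I|\geq\va\text{ and }z\in H^1(I,\BB).
\end{equation}
Energies on lower-dimensional sets are always computed with tangential gradients.

By \ref{H2}, the radial retraction onto $\BB$ does not increase $e_\va$. For a map with trace in $\BB$, it strictly decreases the energy unless the map is $\BB$-valued. Hence the minimizers in Theorems~\ref{thmA} and~\ref{thmD} are $\BB$-valued.

\begin{defn}
Let $U\subset\R^n$ be bounded and open, and let $K\geq1$. A map $v\in H^1(U,\BB)$ is a \emph{$K$-minimizer} in $U$ if $E_\va(v,A)\leq KE_\va(w,A)$ for all $w\in v+H^1_0(U,\R^m)$ and all measurable sets $A$ with $\{v\neq w\}\subset A\subset U$.
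\end{defn}

This property passes to open subsets. A $1$-minimizer $u$ is a smooth solution of $\va^2\Delta u=Df(u)$. It satisfies the gradient bound \cite[Lemma~A.1]{BBH93}
\begin{equation}\label{grad}
|\na u(x)|\leq C\big(\va^{-1}+\dist(x,\pa U)^{-1}\big),
\end{equation}
and, by the Pohozaev identity, the monotonicity formula
\begin{equation}\label{mono}
s\frac{\mathrm d}{\mathrm ds}\big(s^{2-n}E_\va(u,B_s(x))\big)\geq2s^{2-n}\cP_\va(u,B_s(x)).
\end{equation}

\subsection{Singular projections}

We use the projection method of Hardt, Kinderlehrer, and Lin \cite{HKL88,HL87} in the following form.

\begin{lem}\label{proj}
Let $k\in\{2,3\}$. Let $\cM$ be a smooth closed connected submanifold of a Euclidean ball $D$, simply connected if $k=3$. There are closed sets $X_a$ and locally Lipschitz retractions $\cR_a:D\setminus X_a\to\cM$, depending on a random parameter $a$, such that $\varrho_a:=\min\{1,\dist(\cdot,X_a)\}$ satisfies
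\[
\varrho_a\geq c\ \text{ on }\cM,\qquad|D\cR_a|\leq C\varrho_a^{-1},\qquad\mathbb P(\varrho_a(y)\leq s)\leq Cs^k\quad(y\in D,\ s>0).
\]
\end{lem}

\begin{proof}
By \cite[Lemma~6.1]{HL87} and \cite[Lemma~2.2]{BPV14}, on a larger cube there is a retraction $\cR$ onto $\cM$ with $|D\cR|\leq C/\dist(\cdot,X)$. Here $X$ is closed, disjoint from $\cM$, and contained in finitely many planes of codimension $k$. Let $\chi$ be smooth, equal to $0$ near $\cM$ and to $1$ near $X$. Take $a$ uniformly distributed in a small ball, $X_a:=X+a$, and $\cR_a(y):=\cR(y-\chi(y)a)$.
\end{proof}

If $k=3$, then $\mathbb E\varrho_a^{-2}\leq C$. Under \ref{H1} this applies to $\cM=\wt\cN$. Thus, for any $H^1$ map $W$ from an open set $A$ to the convex hull of $\wt\cN$, there is $a$ such that
\begin{equation}\label{HKL}
\cR_aW\in H^1(A,\wt\cN),\qquad\int_A|\na(\cR_aW)|^2\leq C\int_A|\na W|^2.
\end{equation}
This operation preserves $\wt\cN$-valued traces.

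\subsection{Lower bound}

We call a loop \emph{trivial} if it lies in $\cT$ and its projection to $\cN$ is null-homotopic. The next lemma does not require \ref{H1}.

\begin{lem}\label{lower}
There is $\eta_0>0$ with the following property. Let $F$ be a square of side $h\geq\va/\eta_0$, and let $z\in H^1(F,\BB)$ have trace in $H^1(\pa F)$. If $E_\va(z,F)+hE_\va(z,\pa F)\leq\eta_0\log(h/\va)$, then $z|_{\pa F}$ is trivial.
\end{lem}

\begin{proof}
For small $\eta_0$, \eqref{trace} gives $z(\pa F)\subset\cT$. Suppose that $\Pi z|_{\pa F}$ is not null-homotopic. The lower bound \cite[Corollary~6.8]{MRS21}, see also \cite[Lemma~2.18]{CFW26b}, then gives $E_\va(z,F)+ChE_\va(z,\pa F)\geq c\log(h/\va)-C$. Here $c>0$ is uniform because the systole of $\cN$ is positive. This is impossible for small $\eta_0$.
\end{proof}

Letting $\va\to0^+$ shows in particular that $z|_{\pa F}$ is trivial if $z\in H^1(F,\cN)$ has trace in $H^1(\pa F)$.

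\section{Luckhaus-type results}\label{secluc}

\subsection{Extension on squares and shells}

In the next lemma, the coefficient of the logarithm does not depend on the loop. This is a consequence of \ref{H1}.

\begin{lem}\label{square}
Let $F$ be a square of side $h\geq\va$. Any $z\in H^1(\pa F,\BB)$ has an extension in $H^1(F,\BB)$ with
\[
E_\va(z,F)\leq ChE_\va(z,\pa F)+CL_\va(h).
\]
If $z|_{\pa F}$ is trivial, the last term can be omitted.
\end{lem}

\begin{proof}
We may assume that $F$ is the unit disk and $\va\leq1$. Set $E:=E_\va(z,\pa F)$. We first find $\ol z\in H^1(\pa F,\cN)$ with
\begin{equation}\label{zbar}
\int_{\pa F}\big(|\ol z'|^2+\va^{-2}|z-\ol z|^2\big)\leq CE.
\end{equation}
If $z$ is trivial, take $\ol z=\Pi z$. Otherwise, divide $\pa F$ into arcs $I$ with length in $[\va,2\va]$. At their endpoints let $\ol z$ be a point of $\cN$ nearest to $z$, and interpolate by minimizing geodesics. On each arc, both $\sup\delta(z)^2$ and the squared oscillation of $z$ are at most $C\va E_\va(z,I)$. This gives \eqref{zbar}.

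On $\{\frac12<|x|<1\}$, interpolate linearly between $z$ and $\ol z$. The energy there is at most $CE$.

Lift $\ol z$ to a path $\wt z:[0,2\pi]\to\wt\cN$, and let $\wt\gamma$ be a minimizing geodesic of constant speed with the same endpoints. The linear homotopy from $\wt z$ to $\wt\gamma$ fixes the endpoints and has Dirichlet integral at most $C\int|\wt z'|^2\leq CE$. Apply \eqref{HKL} to it and compose with $\pi$. This yields an $\cN$-valued map on $\{\frac14<|x|<\frac12\}$, of energy at most $CE$, which joins $\ol z$ to the loop $\gamma:=\pi\wt\gamma$.

If $z$ is trivial, then $\gamma$ is constant, and we extend by that constant. In general $|\gamma'|\leq\operatorname{diam}\wt\cN$, and we use $\min\{1,4|x|/\va\}\gamma(x/|x|)$ on $\{|x|<\frac14\}$. This map has energy at most $CL_\va(1)$.
\end{proof}

Let $v\in H^1(U,\BB)$ and $y\in(0,h)^n$. The \emph{grid} $\cG$ consists of the closed $n$-cells of the lattice $y+h\Z^n$ that lie in $U$, and of all their faces. For a.e.\ $y$, the restrictions of $v$ to the cells are of class $H^1$ and have compatible traces. We only use such grids. For a family $\Sigma\subset\cG$, put
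\[
[v]_\Sigma:=\sum_{F\in\Sigma,\ \dim F\geq1}h^{n-\dim F}E_\va(v,F).
\]
By Fubini's theorem, the mean of $[v]_\cG$ over $y$ is at most $CE_\va(v,U)$.

Given a compact set $A\subset U$, let $P_0$ be the union of the $n$-cells of the lattice that meet $A$, and let $P_{k+1}$ be the union of those that meet $P_k$. A \emph{shell} is a pair $(P',P)=(P_k,P_{k+1})$ with $P\subset U$. We denote by $\Sigma$ the family of the $n$-cells of $P$ that are not in $P'$, together with their faces. For small $h$ there are at least $c/h$ shells, and each cell belongs to at most two of them. Therefore some shell satisfies
\begin{equation}\label{shell}
[v]_\Sigma\leq Ch[v]_\cG,
\end{equation}
where $C$ depends on $\dist(A,\pa U)$. Let $\Sigma_0\subset\Sigma$ consist of the vertices, the edges, and the cells contained in one of the disjoint sets $P'$ and $\pa P$.

\begin{lem}\label{fill}
Let $h\geq\va$. Let $z$ be a $\BB$-valued map of class $H^1$ on the cells of $\Sigma_0$, with compatible traces. Let $N$ be the number of $2$-cells of $\Sigma\setminus\Sigma_0$ on whose boundary $z$ is not trivial. Then $z$ has an $H^1$ extension to the shell with
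\[
E_\va(z,P\setminus P')\leq C[z]_{\Sigma_0}+CNh^{n-2}L_\va(h).
\]
\end{lem}

\begin{proof}
Fill the missing $2$-cells by Lemma~\ref{square}. Then fill the missing cells $F$ of dimensions $3,\dots,n$, in this order, by $0$-homogeneous extension from their centers. In these dimensions the extension satisfies $E_\va(z,F)\leq ChE_\va(z,\pa F)$. Summing over the cells gives the estimate.
\end{proof}

\subsection{Comparison with constants}

\begin{lem}\label{const}
Let $v$ be a $2$-minimizer in $Q_2$, and let $\cG$ be a grid in $Q_2$ of small mesh $h\geq\va$. Then
\[
E_\va(v,Q_1)\leq Ch[v]_\cG+C_hL_\va(1).
\]
If $v$ is trivial on the boundary of each $2$-cell of $\cG$, then $L_\va(1)$ can be replaced by $\min\{1,\mathcal L^2\}$, where $\mathcal L$ is the sum of the integrals of $|v'|$ over the edges of $\cG$.
\end{lem}

\begin{proof}
Take a shell for $A=\ol Q_1$ that satisfies \eqref{shell}. Then $P'$ and $P$ are boxes. Fix $y_0\in\cN$, and set $z=v$ on $\pa P$ and $z=y_0$ on $P'$.

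Each remaining edge $I\in\Sigma$ joins a vertex $x\in\pa P$ to $P'$. On its initial part of length $\va/2$, let $z$ move linearly from $v(x)$ to a nearest point of $\cN$. By \eqref{trace}, this costs at most $C\delta(v(x))^2/\va\leq CE_\va(v,I)$. On the rest of $I$, let $z$ follow a geodesic to $y_0$, of length $d_x$. Then
\[
[z]_{\Sigma_0}\leq Ch[v]_\cG+C_h\max_xd_x^2.
\]
Choosing minimizing geodesics and applying Lemma~\ref{fill} proves the first claim.

For the second claim, note that the $2$-skeleton of $P$ is simply connected. Hence $\Pi v$ has a lifting $\wt v$ on the $1$-skeleton of $P$. Let $\wt y_0$ be its value at some vertex, and take $y_0=\pi(\wt y_0)$. Use the projections of minimizing geodesics from $\wt v(x)$ to $\wt y_0$. Then $d_x\leq C\min\{1,\mathcal L\}$. Moreover, $\Pi z$ lifts on the $1$-skeleton of $\Sigma$, so that $N=0$.
\end{proof}

\begin{lem}\label{comp}
For each $\sigma\in(0,1)$ there is $\eta>0$ such that any $2$-minimizer $v$ in $Q_2$ has the following properties.
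\begin{enumerate}[label=$(\arabic*)$]
\item For all $\va>0$, one has $E_\va(v,Q_1)\leq\sigma E_\va(v,Q_2)+C_\sigma L_\va(1)$.
\item If $\va\leq\eta$ and $E_\va(v,Q_2)\leq\eta L_\va(1)$, then
\begin{equation}\label{rh0}
E_\va(v,Q_1)\leq\sigma E_\va(v,Q_2)+C_\sigma\min\Big\{1,\Big(\int_{Q_2}e_\va(v)^{q_0/2}\Big)^{2/q_0}\Big\}.
\end{equation}
\item If $\va\geq\va_0>0$, then \eqref{rh0} holds with a constant $C_{\sigma,\va_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
We fix a small $h$ depending on $\sigma$, and begin with (3). Choose $s\in[1,2-h]$ such that $E_\va(v,Q_{s+h}\setminus Q_s)\leq2hE_\va(v,Q_2)$. Let $\ol v$ be the mean of $v$ on $Q_2$. Let $w=\ol v$ on $Q_s$, and interpolate linearly between $\ol v$ and $v$ on $Q_{s+h}\setminus Q_s$. Since $\delta(w)\leq\delta(\ol v)+|v-\ol v|$,
\[
E_\va(w,Q_{s+h})\leq ChE_\va(v,Q_2)+C_{h,\va_0}\int_{Q_2}|v-\ol v|^2+C\va^{-2}\delta(\ol v)^2.
\]
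The last two terms are bounded by a constant. Also $\delta(\ol v)\leq C\va\int e_\va(v)^{1/2}+C\int|v-\ol v|$. Thus (3) follows from the Sobolev--Poincar\'e inequality. It implies (1) when $\va\geq h$.

For $\va\leq h$, choose a grid with $[v]_\cG\leq CE_\va(v,Q_2)$ and $\mathcal L\leq C_h\int_{Q_2}|\na v|$. The first part of Lemma~\ref{const} gives (1). Under the assumptions of (2), every $2$-cell $F$ satisfies
\[
E_\va(v,F)+hE_\va(v,\pa F)\leq Ch^{2-n}\eta L_\va(1).
\]
For small $\eta$, Lemma~\ref{lower} shows that $v|_{\pa F}$ is trivial. The second part of Lemma~\ref{const} gives (2).
\end{proof}

\section{The clearing-out property}\label{secclear}

For minimizers, the first estimate in \eqref{clear} below is the clearing-out property of \cite{Can17,CFW26a}. We need it for quasiminimizers. The bound \eqref{univ} is a logarithmic counterpart of the universal energy bound of \cite{HKL88} for maps into simply connected targets.

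\begin{prop}\label{propclear}
There are $\eta_1>0$ and $p\in(2,4]$ such that every $2$-minimizer $v$ in $Q_{2r}$ satisfies
\begin{equation}\label{univ}
E_\va(v,Q_r)\leq Cr^{n-2}L_\va(r).
\end{equation}
If moreover $E_\va(v,Q_{2r})\leq\eta_1r^{n-2}L_\va(r)$, then
\begin{equation}\label{clear}
E_\va(v,Q_r)\leq Cr^{n-2}\quad\text{and}\quad\Big(\fint_{Q_r}e_\va(v)^{p/2}\Big)^{2/p}\leq C\fint_{Q_{2r}}e_\va(v).
\end{equation}
\end{prop}

\begin{proof}
Let $r=1$ and $\mu:=E_\va(v,\cdot)$, and fix a small $\sigma\leq4^{-n}/2$. We use a standard absorption argument. Suppose that
\begin{equation}\label{absorb}
\mu(Q_\rho(y))\leq\sigma\mu(Q_{2\rho}(y))+A\quad\text{whenever }Q_{2\rho}(y)\subset U.
\end{equation}
Let $S$ be the supremum of $\mu(Q_\rho(y))$ over these cubes. Divide $Q_\rho(y)$ into $4^n$ cubes $Q_{\rho/4}(y_i)$. Since $\mu(Q_{\rho/2}(y_i))\leq S$, we get $S\leq4^n(\sigma S+A)$, and so $S\leq2\cdot4^nA$. By Lemma~\ref{comp}(1), \eqref{absorb} holds with $U=Q_2$ and $A=CL_\va(1)$. This proves \eqref{univ}.

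Let $\eta$ be given by Lemma~\ref{comp}, and let $\va_0\leq\eta$ be small. We claim that
\begin{equation}\label{persist}
\mu(Q_{2\rho}(y))\leq\eta\rho^{n-2}L_\va(\rho)\quad\text{for }y\in Q_{3/2}\text{ and }\va/\va_0\leq\rho\leq\tfrac14.
\end{equation}
For $\rho\geq\frac18$, this holds if $\eta_1$ is small. If it holds for $\rho$, then Lemma~\ref{comp}(2) gives
\[
(\rho/2)^{2-n}\mu(Q_\rho(y))\leq2^{n-2}\sigma\eta L_\va(\rho)+C_\sigma\leq\eta L_\va(\rho/2).
\]
In the last step we used $L_\va(\rho)\leq2L_\va(\rho/2)$ and the smallness of $\va_0$. The claim follows by induction.

We now apply Lemma~\ref{comp}(2) for $\rho\geq\va/\va_0$, and Lemma~\ref{comp}(3) for smaller $\rho$. For all $y\in Q_{3/2}$ and $\rho\leq\frac14$, we obtain
\[
\fint_{Q_\rho(y)}e_\va(v)\leq2^n\sigma\fint_{Q_{2\rho}(y)}e_\va(v)+C\min\Big\{\rho^{-2},\Big(\fint_{Q_{2\rho}(y)}e_\va(v)^{q_0/2}\Big)^{2/q_0}\Big\}.
\]
In each cube $U=Q_{1/2}(x)$ with $x\in Q_1$, this implies \eqref{absorb} with $A=C$. The first bound in \eqref{clear} follows. The second one follows from Gehring's lemma in the form of Giaquinta and Modica \cite[Chapter~V, Proposition~1.1]{Gia83}, which allows the first term on the right when $\sigma$ is small in terms of $n$.
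\end{proof}

We write $\alpha:=1-\frac2p\in(0,\frac12]$. The next proof selects radii by the argument of \cite{BOS05}, which was adapted to other targets in \cite{FWW25,CFW26b}.

\begin{prop}\label{intpot}
If $u$ is a $1$-minimizer in $Q_{2r}$, then $\cP_\va(u,Q_r)\leq CE_\va(u,Q_{2r})/L_\va(r)$.
\end{prop}

\begin{proof}
We may assume that $r=1$ and that $\va$ is small.

\smallskip\noindent\textbf{Step 1. Small energy.} We show that
\begin{equation}\label{smallpot}
E_\va(u,Q_2)\leq\eta_1L_\va(1)\quad\Longrightarrow\quad\cP_\va(u,Q_{1/2})\leq C\va^{2\alpha}E_\va(u,Q_2).
\end{equation}
Let $\psi(y):=\chi(y)(y-\Pi y)$, where $\chi\in C_c^\infty(\cT,[0,1])$ equals $1$ near $\cN$. On $\cN$, the matrix $D\psi$ is an orthogonal projection. Hence $D\psi\geq-C\delta$ as a quadratic form. By \eqref{fdelta}, we also have $Df\cdot\psi\geq0$ and $f\leq CDf\cdot\psi+C\delta f$ on $\BB$. Testing the equation with a cutoff function times $\psi(u)$ gives
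\[
\cP_\va(u,Q_{1/2})\leq C\int_{Q_1}\delta(u)e_\va(u)+C\int_{Q_1}\delta(u)|\na u|.
\]
The last integral is at most $C\va E_\va(u,Q_1)$. By \eqref{clear}, $\int_{Q_1}\delta(u)^{1/\alpha}\leq C\int_{Q_1}\delta(u)^2\leq C\va^2$ and $\|e_\va(u)\|_{L^{p/2}(Q_1)}\leq CE_\va(u,Q_2)$. H\"older's inequality gives \eqref{smallpot}.

\smallskip\noindent\textbf{Step 2. Covering.} Let $\rho:=\va^{1/2}$. Call $x\in Q_1$ good if $E_\va(u,Q_{2\rho}(x))\leq\eta_1\rho^{n-2}L_\va(\rho)$. Cover the good points by cubes $Q_{\rho/2}(x_i)$ with good centers, such that the cubes $Q_{2\rho}(x_i)$ have bounded overlap. By \eqref{smallpot}, rescaled, the good points contribute at most $C\va^\alpha E_\va(u,Q_2)$ to the potential.

If $x$ is not good, set $\theta(s):=s^{2-n}E_\va(u,B_s(x))$. Then $\theta(2\sqrt n\rho)\geq c|\log\va|$, while $\theta(\frac12)\leq C|\log\va|$ by \eqref{univ}. Dividing \eqref{mono} by $s\theta(s)$ and integrating, we find
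\[
\int_{2\sqrt n\rho}^{1/2}\frac{\cP_\va(u,B_s(x))}{E_\va(u,B_s(x))}\frac{\mathrm ds}s\leq C.
\]
So $\cP_\va(u,B_s(x))\leq CE_\va(u,B_s(x))/|\log\va|$ for some $s\leq\frac12$. Besicovitch's covering theorem completes the proof.
\end{proof}

\section{The singular set}\label{secsing}

For exact minimizers with logarithmic energy bounds, statements such as (1) and (2) below are in \cite{Can17,CFW26a}. Property (3) is the one that we shall use at the boundary.

\begin{prop}\label{compact}
Let $U\subset\R^n$ be a bounded domain. Let $v_j$ be $K_j$-minimizers of $E_{\va_j}$ in $U$, where $K_j\to1$ and $\va_j\to0^+$. Along a subsequence, $|\log\va_j|^{-1}e_{\va_j}(v_j)\ud x$ converges locally weakly${}^*$ to a measure $\mu_*$, with support $S_*\subset U$, and the following hold.
\begin{enumerate}[label=$(\arabic*)$]
\item $cr^{n-2}\leq\mu_*(B_r(x))\leq Cr^{n-2}$ if $x\in S_*$ and $B_{2r}(x)\subset U$. In particular, $\HH^{n-2}\llcorner S_*\leq C\mu_*$.
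\item $v_j\to v_*$ strongly in $H^1_{\mathrm{loc}}(U\setminus S_*)$. The map $v_*$ is $\cN$-valued, and it minimizes the Dirichlet energy with respect to $\cN$-valued perturbations compactly supported in $U\setminus S_*$.
\item If $v_*$ is constant on a nonempty open subset of $U\setminus S_*$, then $\mu_*=0$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1. Proof of (1).} The existence of $\mu_*$ and the upper bound follow from \eqref{univ}. Suppose that $Q_{2r}(x)\Subset U$ and $\mu_*(\ol Q_{2r}(x))<\eta_1r^{n-2}$. By \eqref{clear}, the energies in $Q_r(x)$ are bounded, and so $x\notin S_*$. This proves the lower bound. It also shows that the energies are locally bounded in $U\setminus S_*$. Hence, along a subsequence, $v_j\rightharpoonup v_*$ in $H^1_{\mathrm{loc}}(U\setminus S_*)$, and $v_*$ is $\cN$-valued.

\smallskip\noindent\textbf{Step 2. Proof of (2).} Let $A\subset U'\Subset U\setminus S_*$, with $A$ compact and $U'$ open. Let $w\in H^1(U',\cN)$ agree with $v_*$ outside $A$. We claim that
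\begin{equation}\label{limsup}
\limsup_{j\to\infty}E_{\va_j}(v_j,A)\leq\frac12\int_A|\na w|^2.
\end{equation}
With $w=v_*$, this gives strong convergence. With general $w$, it then gives minimality. To prove \eqref{limsup}, we may assume that the upper limit is a limit. The constants in this step may depend on $A$, $U'$, $w$, and the sequence, but not on $h$.

Fix a small $h$. By Fatou's lemma and the argument for \eqref{shell}, there are a subsequence, a grid in $U'$, and a shell for $A$ such that $[v_j]_\Sigma+[w]_\Sigma\leq Ch$ and $v_j\to w$ in $L^2$ on the edges of $\Sigma$. On these edges $v_j$ is bounded in $H^1$, so the convergence is uniform.

Let $\chi$ be a Lipschitz function with values in $[0,1]$, equal to $1$ on $P'$ and to $0$ on $\pa P$. Set $z_j:=w$ on $P'$ and $z_j:=v_j$ on $\pa P$. On the edges of $\Sigma$, set
\[
z_j:=\Pi\big((1-\chi)\Pi v_j+\chi w\big)+(1-\chi)(v_j-\Pi v_j).
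\]
Then $[z_j]_{\Sigma_0}\leq Ch+o(1)$. The map $w$ is trivial on the boundary of each $2$-cell, and $z_j\to w$ uniformly there. Thus Lemma~\ref{fill} applies with $N=0$ for large $j$, and
\[
E_{\va_j}(v_j,P)\leq K_j\Big(\frac12\int_{P'}|\na w|^2+Ch+o(1)\Big).
\]
Lower semicontinuity on $P'\setminus A$ gives \eqref{limsup} up to an error $Ch$. We let $h\to0^+$.

\smallskip\noindent\textbf{Step 3. Proof of (3).} By \cite{SU82}, $v_*$ is smooth in $U\setminus S_*$ outside a relatively closed set $S_0$ of dimension at most $n-3$. The set $S_*\cup S_0$ is closed in $U$ and $\HH^{n-1}$-null, so its complement is connected. Locally in this complement, $|\Delta v_*|\leq C|\na v_*|$. By Aronszajn's unique continuation theorem \cite{Aro57}, $v_*$ is a constant $y_0$.

Take any cube compactly contained in $U$, and rescale it to $Q_2$. Pass to a subsequence such that $\sum_j\|v_j-y_0\|^2_{H^1(U')}<\infty$ for all $U'\Subset U\setminus S_*$. Fix a small $h$. Since $\HH^{n-1}(S_*)=0$, the edges of almost every grid avoid $S_*$. By Fubini's theorem, $v_j\to y_0$ uniformly on the edges of almost every grid. By Fatou's lemma, one such grid also satisfies
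\[
\liminf_{j\to\infty}\frac{[v_j]_\cG}{|\log\va_j|}\leq C\mu_*(\ol Q_2).
\]
For large $j$, the second part of Lemma~\ref{const} gives $E_{\va_j}(v_j,Q_1)\leq Ch[v_j]_\cG+C_h$. Hence $\mu_*(Q_1)\leq Ch\mu_*(\ol Q_2)$. Since $h$ is arbitrary, $\mu_*(Q_1)=0$.
\end{proof}

\begin{cor}\label{uc}
For each $c_0\in(0,1)$ there is $\kappa\in(0,1)$ with the following property. Let $v$ be a $(1+\kappa)$-minimizer in $Q_{4r}$, with $r\geq\va/\kappa$. If $E_\va(v,Q_{2r})>\eta_1r^{n-2}L_\va(r)$, then
\[
E_\va(v,Q_{c_0r}(y))\geq\kappa r^{n-2}\quad\text{for every }y\in Q_r.
\]
\end{cor}

\begin{proof}
Otherwise, there are counterexamples $v_j,y_j$ with $r=1$ and $\kappa_j\to0$. We apply Proposition~\ref{compact} in $Q_4$. The limit $v_*$ is constant near a limit point of $(y_j)$, and so $\mu_*=0$. This contradicts $\mu_*(\ol Q_2)\geq\eta_1$.
\end{proof}

\section{Uniform estimates on the potential}\label{secpot}

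Let $\om$ be a bounded Lipschitz domain, and let $d:=\dist(\cdot,\pa\om)$. Gluing the outward vertical directions of Lipschitz charts by a partition of unity gives a smooth, compactly supported vector field transversal to $\pa\om$. Let $\phi_t$ be its flow. For some $t_0\in(0,1)$, the map $(y,t)\mapsto\phi_t(y)$ is bi-Lipschitz from $\pa\om\times(-2t_0,2t_0)$ onto a neighborhood of $\pa\om$. In these coordinates $\om$ corresponds to $t<0$, and $d$ is comparable to $|t|$. We set
\[
\om_t:=\phi_t(\om),\qquad\cC_t:=\om_t\setminus\ol{\om_{-t}}.
\]

\subsection{Extension of the boundary datum}

Integration by parts gives Hardy's inequality
\begin{equation}\label{hardy}
\int_0^T\frac{\varphi(t)^2}{(t+\va)^2}\ud t\leq\frac2\va\varphi(0)^2+4\int_0^T\varphi'(t)^2\ud t.
\end{equation}
The next lemma does not require \ref{H1}.

\begin{lem}\label{ext}
Let $G\in H^1(\om_{t_0},\BB)$. There are random maps $V_a\in H^1(\om_{t_0},\BB)$, which agree with $G$ on $\pa\om$ and on $\{G\in\cN\}$, such that a.e.
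\[
\mathbb E\,e_\va(V_a)\leq CL_\va(d)|\na G|^2+C\frac{\delta(G)^2}{(d+\va)^2}.
\]
Moreover,
\[
\int_{\om_{t_0}}\frac{\delta(G)^2}{(d+\va)^2}\leq C\Big(1+\int_{\om_{t_0}}|\na G|^2+\frac1\va\int_{\pa\om}f(G)\Big).
\]
\end{lem}

\begin{proof}
The second estimate is \eqref{hardy}, applied along the flow lines. For the first, use Lemma~\ref{proj} with $\cM=\cN$ and $k=2$. Note that $|\cR_ay-y|\leq C\delta(y)$. Put
\[
\varrho:=\varrho_a(G),\qquad\vartheta:=\min\{1,d\varrho/\va\},\qquad V_a:=G+\vartheta(\cR_aG-G).
\]
This is a Lipschitz function of $(x,G(x))$, and it equals $G$ where $d=0$ or $G\in\cN$. We have $\delta(V_a)\leq C(1-\vartheta)\delta(G)$. Also $|\na\vartheta|\leq\va^{-1}(1+d|\na G|)$, and $\na\vartheta=0$ where $d\varrho>\va$. Therefore
\[
e_\va(V_a)\leq C\big(1+\min\{\varrho^{-1},d/\va\}^2\big)|\na G|^2+C\va^{-2}\delta(G)^2\mathbf 1_{\{d\varrho\leq\va\}}.
\]
We conclude by taking expectations and using $\mathbb P(\varrho\leq s)\leq C\min\{1,s^2\}$.
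\end{proof}

Now let $u$ and $g$ be as in Theorem~\ref{thmA}, and write $\Lambda:=\Lambda_\va(g)$. Fix an extension $G\in H^1(\om_{t_0},\BB)$ of $g$ with $\int|\na G|^2\leq C\Lambda$. By Lemma~\ref{ext}, there is a map $V=V_a$ with trace $g$ on $\pa\om$ such that
\begin{equation}\label{V}
\int_{\om_{t_0}}\frac{e_\va(V)}{L_\va(d)}\leq C\Lambda.
\end{equation}
For the rest of this section, we extend $u$ by $V$ outside $\om$. By minimality,
\begin{equation}\label{total}
E_\va(u,\om_{t_0})\leq E_\va(V,\om_{t_0})\leq C\Lambda L_\va(1).
\end{equation}

\subsection{Boundary estimates}

We shall prove that $u$ inherits the weighted bound \eqref{V}. We first show that a map which is nearly minimizing across $\pa\om$ cannot concentrate on $\pa\om$ without having comparable energy outside $\om$.

\begin{lem}\label{twosided}
There are $\kappa\in(0,1)$ and $s_*,C_1\geq1$ with the following property. Let $s\geq s_*$, $h:=\va e^s$, and $\tau:=\va e^{4s}\leq t_0$. If $v$ is a $(1+\kappa)$-minimizer in $\om_\tau$, then
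\[
E_\va(v,\cC_h)\leq C_1E_\va(v,\om_\tau\setminus\om)+C_1e^{-\alpha s}E_\va(v,\cC_\tau).
\]
\end{lem}

\begin{proof}
Let $r\in[\va e^{2s},\va e^{3s}]$. If $s_*$ is large, we can cover $\cC_h$ by cubes $Q_r(x_i)$, with $x_i\in\pa\om$, such that the cubes $Q_{4r}(x_i)$ lie in $\cC_\tau$ and have bounded overlap. Since $\om$ is Lipschitz, there is $c_0=c_0(\om)$ such that each $Q_r(x_i)\setminus\om$ contains a cube $Q_{c_0r}(y_i)$ on which $d\geq c_0r$. Let $\kappa$ be given by Corollary~\ref{uc}.

Suppose that $E_\va(v,Q_{2r}(x_i))\leq\eta_1r^{n-2}L_\va(r)$. Since $|Q_r(x_i)\cap\cC_h|\leq Ce^{-s}r^n$, H\"older's inequality and \eqref{clear} give
\[
E_\va(v,Q_r(x_i)\cap\cC_h)\leq Ce^{-\alpha s}E_\va(v,Q_{2r}(x_i)).
\]
For the other indices, \eqref{univ} and Corollary~\ref{uc} give
\[
E_\va(v,Q_r(x_i))\leq Csr^{n-2}\leq CsE_\va(v,Q_{c_0r}(y_i)).
\]
Summing over $i$, we obtain
\[
E_\va(v,\cC_h)\leq CsE_\va\big(v,(\om_\tau\setminus\om)\cap\{c_0r\leq d\leq\sqrt nr\}\big)+Ce^{-\alpha s}E_\va(v,\cC_\tau).
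\]
We conclude by averaging in $r$ against the probability measure $\mathrm dr/(sr)$.
\end{proof}

\begin{prop}\label{weighted}
In the setting of Theorem~\ref{thmA},
\[
\int_\om\frac{e_\va(u)}{L_\va(d)}\leq C\Lambda\quad\text{and}\quad\cP_\va(u,\om)\leq C\Lambda.
\]
\end{prop}

\begin{proof}
The second bound follows from the first by applying Proposition~\ref{intpot} to the cubes of a Whitney covering of $\om$. To prove the first, let $T:=\log(t_0/\va)$. By \eqref{total}, we may assume that $T\geq4s_*$. For $s\leq T$, put
\[
F(s):=E_\va(u,\cC_{\va e^s}),\qquad F_0(s):=E_\va(V,\om_{\va e^s}\setminus\om).
\]
In Steps 1 and 2, we let $s,h,\tau$ be as in Lemma~\ref{twosided}.

\smallskip\noindent\textbf{Step 1. Almost minimality in $\om_\tau$.} Let $v\in u+H^1_0(\om_\tau,\R^m)$. Define a map on $\om$ to be $v\circ\phi_{2\tau}$ on $\om_{-\tau}$, and to take the value $V(\phi_t(y))$ at $\phi_{-t}(y)$ for $y\in\pa\om$ and $0<t<\tau$. The two definitions have the same trace on $\pa\om_{-\tau}$, and the trace on $\pa\om$ is $g$. Since $|D\phi_{2\tau}-\mathrm{Id}|\leq C\tau$, the minimality of $u$ gives
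\begin{equation}\label{almost}
E_\va(u,\om)\leq(1+C\tau)E_\va(v,\om_\tau)+CF_0(4s).
\end{equation}

\smallskip\noindent\textbf{Step 2. A weighted functional.} Fix $\beta\in(0,\frac12)$ with $\frac{1+2\beta}{1-\beta}\leq1+\kappa$, and set
\[
\mathsf a:=1+\beta\big(\mathbf 1_{\om_\tau\setminus\om}+e^{-\alpha s}\mathbf 1_{\cC_\tau}-C_1^{-1}\mathbf 1_{\cC_h}\big).
\]
Let $v$ be a $\BB$-valued minimizer of $\int_{\om_\tau}\mathsf a\,e_\va(\cdot)$ in $u+H^1_0(\om_\tau,\R^m)$. Then $v$ is a $(1+\kappa)$-minimizer. By Lemma~\ref{twosided}, the weight does not decrease its energy. Hence
\[
\begin{aligned}
E_\va(v,\om_\tau)&\leq\int_{\om_\tau}\mathsf a\,e_\va(v)\leq\int_{\om_\tau}\mathsf a\,e_\va(u)\\
&=E_\va(u,\om)+(1+\beta)F_0(4s)+\beta e^{-\alpha s}F(4s)-\beta C_1^{-1}F(s).
\end{aligned}
\]
In particular, $E_\va(v,\om_\tau)\leq C\Lambda T$ by \eqref{total}. When we combine the last display with \eqref{almost}, the term $E_\va(u,\om)$ cancels. We are left with
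\begin{equation}\label{recur}
F(s)\leq CF_0(4s)+Ce^{-\alpha s}F(4s)+Ce^{4s-T}\Lambda T\quad\text{for }s_*\leq s\leq T/4.
\end{equation}

\smallskip\noindent\textbf{Step 3. Summation.} Increase $s_*$ so that $4Ce^{-\alpha s_*}\leq\frac12$, with $C$ as in \eqref{recur}. Let $s_k:=4^{-k}T$, and let $k_1$ be the last index with $s_{k_1}\geq s_*$. Divide \eqref{recur} at $s=s_k$ by $s_k$, sum over $1\leq k\leq k_1$, and absorb the second term. This gives
\[
\sum_{k=0}^{k_1}\frac{F(s_k)}{s_k}\leq\frac{2F(T)}T+C\sum_{k=0}^{k_1}\frac{F_0(s_k)}{s_k}+C\Lambda\sum_{k=1}^{k_1}4^ke^{s_{k-1}-T}.
\]
The first term on the right is at most $C\Lambda$ by \eqref{total}. The last sum is at most $4+CTe^{-3T/4}\leq C$.

On $\cC_{t_0}$, the function $\sum_{k=0}^{k_1}s_k^{-1}\mathbf 1_{\cC_{\va e^{s_k}}}$ is a geometric sum, comparable from above and below to $1/L_\va(d)$. By \eqref{V}, the middle term is thus at most $C\Lambda$. For the same reason, the left side controls the integral of $e_\va(u)/L_\va(d)$ over $\cC_{t_0}$. On $\om\setminus\cC_{t_0}$ we use \eqref{total}.
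\end{proof}

\section{Uniform estimates on the gradient}\label{secgrad}

\subsection{Lifting outside a small set}

\begin{lem}\label{lift}
Let $Q$ be a closed cube, and let $Z\subset Q$ be a compact set covered by finitely many balls $B_i$ of radii $r_i$. Let $w:Q\setminus Z\to\cN$ be continuous. There are finitely many closed cubes, of sides $\ell_j\leq C\ell(Q)$ with $\sum_j\ell_j^{n-2}\leq C\sum_ir_i^{n-2}$, whose union $X_0$ contains $Z$ and is such that $w$ has a continuous lifting $Q\setminus X_0\to\wt\cN$.
\end{lem}

\begin{proof}
Let $\eta=\eta(n)\leq4^{2-n}$ be small. Consider the closed dyadic subcubes $D$ of $Q$, down to a last generation in which $\eta\ell(D)^{n-2}<\min_ir_i^{n-2}$. Call $D$ \emph{heavy} if
\[
\sum_{i:\,B_i\cap3D\neq\emptyset}r_i^{n-2}>\eta\ell(D)^{n-2}.
\]
Call $D$ \emph{light} if neither $D$ nor any of its ancestors is heavy. If $Q$ is heavy, we take $X_0=Q$. We may thus assume that $Q$ is light.

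\smallskip\noindent\textbf{Step 1. The exceptional set.} Let $D$ be a maximal heavy cube. Its parent is not heavy, so each $B_i$ that meets $3D$ has $r_i\leq\ell(D)/2$ and lies in $5D$. By Vitali's lemma, there are maximal heavy cubes $D_j$ such that the cubes $5D_j$ are disjoint and $X_0:=\bigcup_j15D_j$ contains all heavy cubes. Then $\sum_j\ell(D_j)^{n-2}\leq\eta^{-1}\sum_ir_i^{n-2}$.

A light cube $D$ of the last generation satisfies $3D\cap Z=\emptyset$, and such cubes cover $Q\setminus X_0$. In particular, $Z\subset X_0$.

\smallskip\noindent\textbf{Step 2. Choice of vertices.} Choose a point $y_D$ uniformly in each light cube $D$, independently. A \emph{triple} consists of three light cubes, not necessarily distinct, which intersect pairwise and whose generations differ by at most one. The triangle spanned by the corresponding points lies in $3D$, where $D$ is the largest cube of the triple. Write $\ell=\ell(D)$. For $r\leq\ell$,
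\begin{equation}\label{hit}
\mathbb P(\text{the triangle meets a given ball of radius }r)\leq C(r/\ell)^{n-2}.
\end{equation}
Indeed, there are $C(\ell/r)^2$ fixed convex combinations of the vertices which form an $r$-net of the triangle. Each has a coefficient at least $\frac13$, and hence a distribution with density at most $C\ell^{-n}$. So each lies in the doubled ball with probability at most $C(r/\ell)^n$.

Since $D$ is not heavy, the triangle meets $Z$ with probability at most $C\eta$. Each triple shares a cube with at most $C(n)$ other triples. The Lov\'asz local lemma \cite{EL75} says that finitely many events can be avoided simultaneously if each is independent of the family of all but $k$ of the others and has probability at most $1/(4k)$. For small $\eta$, we can therefore choose the points so that all these triangles avoid $Z$.

\smallskip\noindent\textbf{Step 3. The lifting.} Fix a lift of $w(y_Q)$. Define a lift of $w(y_D)$ inductively, by continuation along the segment from the point of the parent of $D$. Say that two cubes are \emph{matched} if their lifts are related by continuation along the segment joining their points. A triangle is simply connected, so if two pairs in a triple are matched, then so is the third.

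We claim that intersecting light cubes $D,D'$ of the same generation are matched. By induction, their parents $P,P'$ are matched. The triple $(P,P',D)$ shows that $D$ and $P'$ are matched. The triple $(D,P',D')$ then proves the claim.

On each light cube $D$ of the last generation, take the lifting of $w$ with the chosen value at $y_D$. If two such cubes $D,D'$ intersect, both lie in the convex set $3D\cap Q\subset Q\setminus Z$. Since they are matched, the two liftings agree on $D\cap D'$.
\end{proof}

\subsection{A variant of Gehring's lemma}

In the following lemma, the inhomogeneous term is only in $L^2$. The proof is the usual stopping-time argument.

\begin{lem}\label{gehring}
Let $F,b\in L^2(Q_2)$ be nonnegative. Suppose that
\begin{equation}\label{rh}
\fint_{Q_\rho(y)}F^2\leq C_0\Big(\fint_{Q_{2\rho}(y)}F^{q_0}\Big)^{2/q_0}+C_0\fint_{Q_{2\rho}(y)}b^2\quad\text{whenever }Q_{2\rho}(y)\subset Q_2.
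\end{equation}
There are $p_1>2$ and $C$, depending only on $n$ and $C_0$, such that $\Phi(t):=\min\{t^2,t^{p_1}\}$ satisfies
\[
\int_{Q_1}\Phi(\sigma F)\leq C\sigma^{p_1}\|F\|_{L^2(Q_2)}^{p_1}+C\int_{Q_2}b^2\quad\text{for all }\sigma\in(0,1].
\]
\end{lem}

\begin{proof}
Let $\lambda_0:=\|F\|_{L^2(Q_2)}>0$ and $\varphi(s,\lambda):=\int_{Q_s\cap\{F>\lambda\}}F^2$. Let $1\leq s<t\leq2$ and $\lambda\geq C_2(t-s)^{-n/2}\lambda_0$, with $C_2=C_2(n)$ large. For a.e.\ $y\in Q_s\cap\{F>\lambda\}$, there is $\rho<(t-s)/10$ such that the mean of $F^2$ equals $\lambda^2$ on $Q_\rho(y)$ and is at most $\lambda^2$ on $Q_{2\rho}(y)$ and $Q_{10\rho}(y)$.

Split $F$ at the levels $\lambda/A$ and $A\lambda$. Then
\[
\Big(\fint_{Q_{2\rho}(y)}F^{q_0}\Big)^{2/q_0}\leq C\big(A^{-2}+A^{2-4/q_0}\big)\lambda^2+C\fint_{Q_{2\rho}(y)}F^2\mathbf 1_{\{\lambda/A<F\leq A\lambda\}}.
\]
For a large $A\geq2^n$, the first term is absorbed in \eqref{rh}. Vitali's lemma for the cubes $Q_{2\rho}(y)$ now gives
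\[
\varphi(s,\lambda)\leq C\big(\varphi(t,\lambda/A)-\varphi(t,A\lambda)\big)+C\int_{Q_2}b^2.
\]
Both $\varphi(s,\lambda)$ and $\varphi(t,A\lambda)$ are at least $\varphi(s,A\lambda)$. Hence
\[
\varphi(s,A\lambda)\leq\frac C{C+1}\varphi(t,\lambda/A)+\int_{Q_2}b^2.
\]
We iterate along the radii $1+2^{-k}$ and the levels $C_2A^{2k}\lambda_0$. For some $\beta>0$ and all $\lambda>0$, this gives
\[
\varphi(1,\lambda)\leq C\min\{1,\lambda_0/\lambda\}^{2\beta}\lambda_0^2+C\int_{Q_2}b^2.
\]
With $p_1:=2+\beta$, the lemma follows from the identity
\[
\int_{Q_1}\Phi(\sigma F)=\beta\sigma^{p_1}\int_0^{1/\sigma}\lambda^{\beta-1}\varphi(1,\lambda)\ud\lambda.\qedhere
\]
\end{proof}

\subsection{The weak-\texorpdfstring{$L^2$}{L2} estimate}

Let $\bH$ be $\R^n$ or a half-space $\{x_n>t\}$, and let $d_\bH:=\dist(\cdot,\bH)$. Given $K\geq1$ and a cube $Q$, we consider maps $w:Q\to\BB$ such that
\begin{equation}\label{model}
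w\text{ is a }K\text{-minimizer in }Q\cap\bH,\qquad|\na w|\leq\frac K{\va+d_\bH}\ \text{ in }Q.
\end{equation}
Constants in this subsection may depend on $K$. We set
\[
\fm:=\frac{\delta(w)^2}{(\va+d_\bH)^2}+|\na w|^2\mathbf 1_{Q\setminus\bH}.
\]

\begin{prop}\label{weak}
If $\va\leq1$ and $w$ satisfies \eqref{model} with $Q=Q_2$, then
\[
\|\na w\|^2_{L^{2,\infty}(Q_1\cap\bH)}\leq C\Big(1+\int_{Q_2}\fm\Big).
\]
\end{prop}

We measure oscillation in a way that does not refer to a choice of lifting. Let $\operatorname{len}(y,z)$ be the length of the path $w|_{[y,z]}$, and define $\omega(x,r)\in[0,1]$ by
\[
\omega(x,r)^2:=\fint_{Q_r(x)}\fint_{Q_r(x)}\min\{1,\operatorname{len}(y,z)\}^2\ud y\ud z.
\]
Proposition~\ref{weak} follows by iterating the next lemma.

\begin{lem}\label{onescale}
There is $p_1>2$ with the following property. Let $\va\leq1$ and $0\in\bH$, and let $w$ satisfy \eqref{model} with $Q=Q_{20}$. Put $M:=\int_{Q_{20}}\fm$. Then, for all $\sigma\in(0,\frac12]$,
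\begin{align}
|Q_1\cap\{|\na w|>1\}|&\leq C\omega(0,20)^{p_1}+CM,\label{one1}\\
\int_{Q_{1/2}}\omega(y,\sigma)^{p_1}\ud y&\leq C\sigma^{p_1}\omega(0,20)^{p_1}+C_\sigma M.\label{one2}
\end{align}
\end{lem}

\begin{proof}
We may assume that $M\leq1$. If $Q_4\subset\bH$, let $\wh Q:=\ol Q_4$ and let $\iota$ be the identity. Otherwise $\bH=\{x_n>t\}$ with $-4<t<0$. In this case, let $\wh Q:=\ol Q_8(te_n)$ and let $\iota$ be the reflection across $\pa\bH$. In both cases, $Q_4\subset\wh Q=\iota(\wh Q)\subset\ol Q_{12}$.

\smallskip\noindent\textbf{Step 1. Lifting.} Let $Z:=\wh Q\cap\{\delta(w)\geq\delta_0\}$. For $x\in Z$ and $\rho:=c(\va+d_\bH(x))\leq1$, the gradient bound in \eqref{model} gives $\delta(w)\geq\delta_0/2$ on $B_\rho(x)$. Thus $\int_{B_\rho(x)}\fm\geq c\rho^{n-2}$. By Vitali's lemma, $Z$ is covered by finitely many balls with $\sum r_i^{n-2}\leq CM$.

Apply Lemma~\ref{lift} to $\Pi w$, and add to the resulting cubes their images under $\iota$. Let $X$ be the union of the doubles of all these cubes. Taking the minimum of standard cutoff functions, we find a Lipschitz function $\zeta=\zeta\circ\iota$ with values in $[0,1]$, which vanishes on the cubes, equals $1$ outside $X$, and satisfies
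\begin{equation}\label{zeta}
\int|\na\zeta|^2+|X|\leq CM.
\end{equation}
By the proof of \eqref{hit}, for independent uniform points $y,z$ in any cube of side $s$,
\begin{equation}\label{seg}
\mathbb P([y,z]\cap X\neq\emptyset)\leq Cs^{2-n}M.
\end{equation}

On $\wh Q\cap\{\zeta>0\}$, let $\wt w$ be the lifting of $\Pi w$, and set $\bw:=(\wt w,w-\Pi w)$. This map is bounded and locally Lipschitz, and $|\na\bw|\leq C|\na w|$. Products of $\zeta$ and $\bw$, extended by zero, are Lipschitz on $\wh Q$. Define
\[
F:=\zeta|\na w|,\qquad b^2:=|\na\zeta|^2+\fm+\fm\circ\iota.
\]
Then $\int_{\wh Q}b^2\leq CM$, and $F\leq b$ outside $\bH$.

\smallskip\noindent\textbf{Step 2. A Caccioppoli inequality.} Let $Q_{2\rho}(y)\subset Q_4$. We define a comparison map $\bw^*=(W^*,Y^*)$ on $Q_{2\rho}(y)\cap\bH\cap\{\zeta>0\}$ in one of two ways.
\begin{enumerate}[label=(\alph*)]
\item If $Q_{2\rho}(y)\subset\bH$, let $\bw^*$ be the mean of $\bw$ on $Q_{2\rho}(y)$ with respect to $\zeta^2\mathrm dx$.
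\item Otherwise, let $\bw^*:=\big(\wt w,(1-d_\bH/\va)_+(w-\Pi w)\big)\circ\iota$. Then $\bw^*=\bw$ on $\pa\bH$.
\end{enumerate}
Put $e^*:=|\na\bw^*|^2+\va^{-2}|Y^*|^2$. In case (a), Jensen's inequality gives $\int\zeta^2e^*\leq\int_{Q_{2\rho}(y)}\fm$. In case (b), $e^*\leq C\fm\circ\iota$.

Let $\psi$ be the product of $\zeta$ and a standard cutoff function between $Q_\rho(y)$ and $Q_{2\rho}(y)$. Write $A_s:=\bH\cap\{\psi>s\}$. Given $0<\lambda\leq s<s'\leq2\lambda$, set
\[
\chi:=\min\Big\{1,\frac{(\psi-s)_+}{s'-s}\Big\},\qquad(W,Y):=(1-\chi)\bw+\chi\bw^*.
\]
Apply \eqref{HKL} to $W$ on $A_s$, and let $z:=\pi(\cR_aW)+Y$. Then $z=w$ on $\pa A_s$, and $\delta(z)\leq|Y|$. Comparing $w$ with $z$ gives
\[
E_\va(w,A_{s'})\leq CE_\va(w,A_s\setminus A_{s'})+\frac C{(s'-s)^2}\int_{A_\lambda\setminus A_{2\lambda}}|\na\psi|^2|\bw-\bw^*|^2+C\int_{A_\lambda}e^*.
\]
Add $CE_\va(w,A_{s'})$ to both sides and divide by $C+1$. The first term on the right becomes $\frac C{C+1}E_\va(w,A_s)$, and the iteration lemma \cite[Chapter~V, Lemma~3.1]{Gia83} removes it. We obtain
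\[
E_\va(w,A_{2\lambda})\leq\frac C{\lambda^2}\int_{A_\lambda\setminus A_{2\lambda}}|\na\psi|^2|\bw-\bw^*|^2+C\int_{A_\lambda}e^*.
\]
Multiplying by $\lambda$ and integrating over $\lambda>0$ yields
\[
\int_\bH\psi^2e_\va(w)\leq C\int_\bH\big(|\na\psi|^2|\bw-\bw^*|^2+\psi^2e^*\big).
\]
Since $\bw$ and $\bw^*$ are bounded, we arrive at
\begin{equation}\label{cacc}
\int_{Q_\rho(y)}F^2\leq\frac C{\rho^2}\int_{Q_{2\rho}(y)\cap\bH}\zeta^2|\bw-\bw^*|^2+C\int_{Q_{2\rho}(y)}b^2.
\end{equation}

\smallskip\noindent\textbf{Step 3. The reverse H\"older inequality.} We check that $F$ and $b$ satisfy \eqref{rh}. In case (a), $\bw^*$ is the constant that minimizes the first integral on the right of \eqref{cacc}. We may thus replace it by $\mathbf c:=\int\zeta\bw/\int\zeta$, where the integrals are over $Q_{2\rho}(y)$. The map $\zeta(\bw-\mathbf c)$ has mean zero, and its gradient is at most $C(F+b)$. The Sobolev--Poincar\'e inequality gives \eqref{rh}.

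In case (b), there is nothing to prove if $Q_\rho(y)\cap\bH=\emptyset$. Otherwise, $Q_{2\rho}(y)\cap\bH$ is a box with sides in $[\rho,4\rho]$, and $\zeta(\bw-\bw^*)$ vanishes on its bottom face. Its gradient is again at most $C(F+b)$. The Sobolev inequality gives \eqref{rh}.

\smallskip\noindent\textbf{Step 4. The size of $F$.} Let $\mathbf c$ now denote the mean of $\zeta\bw$ on $\wh Q$. If the segment $[y,z]\subset\wh Q$ avoids $X$, then $|\bw(y)-\bw(z)|\leq C\min\{1,\operatorname{len}(y,z)\}$. By \eqref{zeta} and \eqref{seg},
\[
\int_{\wh Q}\zeta^2|\bw-\mathbf c|^2\leq C\int_{\wh Q}\int_{\wh Q}|(\zeta\bw)(y)-(\zeta\bw)(z)|^2\ud y\ud z+C|X|\leq C\omega(0,20)^2+CM.
\]
We use \eqref{cacc} with $y=0$ and $\rho=2$. In case (a), we replace $\bw^*$ by $\mathbf c$. In case (b), since $\va+d_\bH\leq9$ on $\wh Q$,
\[
\zeta|\bw-\bw^*|\leq\zeta|\bw-\mathbf c|+(\zeta|\bw-\mathbf c|)\circ\iota+C(\fm\circ\iota)^{1/2}.
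\]
In both cases, $\int_{Q_2}F^2\leq C\omega(0,20)^2+CM$. Since $M\leq1$, Lemma~\ref{gehring} yields
\begin{equation}\label{Phi}
\int_{Q_1}\Phi(\sigma F)\leq C\sigma^{p_1}\omega(0,20)^{p_1}+CM\quad\text{for }\sigma\in(0,1].
\end{equation}

\smallskip\noindent\textbf{Step 5. Conclusion.} Outside $X$ we have $F=|\na w|$. Hence \eqref{zeta} and \eqref{Phi} with $\sigma=1$ give \eqref{one1}.

If a segment avoids $X$, the length of $w$ along it is at most the integral of $F$ along it. The usual proof of the Poincar\'e inequality and \eqref{seg} therefore give, for $y\in Q_{1/2}$,
\[
\omega(y,\sigma)^2\leq C\fint_{Q_\sigma(y)}(\sigma F)^2+C_\sigma M.
\]
We raise this to the power $p_1/2$, recalling that $\omega\leq1$. To the part of the integral where $\sigma F\leq1$, we apply Jensen's inequality. To the other terms, we apply $\min\{1,x\}^{p_1/2}\leq x$. The result is
\[
\omega(y,\sigma)^{p_1}\leq C\fint_{Q_\sigma(y)}\Phi(\sigma F)+C_\sigma M.
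\]
Integrating over $y\in Q_{1/2}$ and using \eqref{Phi} proves \eqref{one2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{weak}]
Let $M_0:=\int_{Q_2}\fm$. For $0<r\leq\frac1{21}$, set
\[
J(r):=r^{-2}\int_{Q_{1+r}\cap\bH}\omega(x,20r)^{p_1}\ud x.
\]
Let $\va\leq r\leq\frac1{21}$ and $x\in Q_{1+r}\cap\bH$. After rescaling, \eqref{one2} reads
\[
\fint_{Q_{r/2}(x)}\omega(y,\sigma r)^{p_1}\ud y\leq C\sigma^{p_1}\omega(x,20r)^{p_1}+C_\sigma r^{2-n}\int_{Q_{20r}(x)}\fm.
\]
We integrate in $x$. At least half of any cube centered in $\bH$ lies in $\bH$, so
\[
J(\sigma r/20)\leq C\sigma^{p_1-2}J(r)+C_\sigma M_0.
\]
Fix $\sigma$ with $C\sigma^{p_1-2}\leq\frac12$. Since $J\leq C$ on $[\frac\sigma{420},\frac1{21}]$, iteration gives $J(r)\leq C(1+M_0)$ for $\va\leq r\leq\frac1{21}$.

Rescaling and integrating \eqref{one1} in the same way, we get
\[
r^{-2}|Q_1\cap\bH\cap\{|\na w|>1/r\}|\leq CJ(r)+CM_0\leq C(1+M_0).
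\]
This treats the levels $21\leq\lambda\leq1/\va$. Lower levels are trivial. Higher levels reduce to $\lambda=1/\va$, because $|\na w|\leq K/\va$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

By covering and scaling, it suffices to prove the estimates on $Q_1$ for a $1$-minimizer $u$ in $Q_8$. By \eqref{univ}, $E_\va(u,Q_4)\leq CL_\va(1)$. Proposition~\ref{intpot} then gives $\cP_\va(u,Q_2)\leq C$. If $\va>1$, the energy bound controls $\na u$ in $L^2(Q_1)$. If $\va\leq1$, then \eqref{grad} allows us to apply Proposition~\ref{weak} with $\bH=\R^n$. In this case $\int_{Q_2}\fm\leq C\cP_\va(u,Q_2)\leq C$. \qed

\subsection{Proof of Theorem \ref{thmA}}

The energy and the potential are bounded by \eqref{total} and Proposition~\ref{weighted}. In view of Theorem~\ref{thmB}, it remains to bound the gradient near a point $x_0\in\pa\om$.

Let $\Psi$ be a bi-Lipschitz map from $Q_8$ onto a neighborhood of $x_0$ in $\om_{t_0}$, with $\Psi(0)=x_0$ and $\Psi^{-1}(\om)=Q_8\cap\{x_n>0\}$. We now extend $u$ outside $\om$ by $G$, rather than by $V$, and put $\wh u:=u\circ\Psi$. Then $\wh u$ is a $K$-minimizer in $Q_8\cap\{x_n>0\}$, where $K$ depends only on $\Psi$. By \eqref{grad}, $|\na\wh u|\leq C/\va$ on $Q_4\cap\{x_n\geq\va/2\}$. By Proposition~\ref{weighted},
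\begin{equation}\label{layer}
\int_{Q_4\cap\{x_n<\va\}}|\na\wh u|^2+\cP_\va(\wh u,Q_4\cap\{x_n>0\})\leq C\Lambda.
\end{equation}

Let $\bH:=\{x_n>\va\}$. For $x\in Q_2$, define
\[
w(x):=\fint_{B_1}\wh u\big(x+\tfrac12d_\bH(x)z\big)\ud z.
\]
Then $w=\wh u$ on $\bH$. Where $d_\bH\leq\va/3$, the average only involves points with $x_n\geq\va/2$, so $|\na w|\leq C/\va$. Elsewhere $|\na w|\leq C/d_\bH$, since $w$ is the mean of a bounded map on a ball of radius $d_\bH/2$. Thus $w$ satisfies \eqref{model}.

For $|z|<1$, the map $x\mapsto x+\frac12d_\bH(x)z$ is an affine bijection of $\{x_n<\va\}$ with Jacobian at least $\frac12$. Hence $\int_{Q_2\setminus\bH}|\na w|^2\leq C\Lambda$. By \eqref{trace} on the vertical segments $\{0<x_n<\va\}$ and by \eqref{layer},
\[
\frac1\va\int_{Q_2\cap\pa\bH}\delta(w)^2\ud\HH^{n-1}\leq C\Lambda.
\]
These two bounds, \eqref{hardy}, and \eqref{layer} give $\int_{Q_2}\fm\leq C\Lambda$. By Proposition~\ref{weak}, $\|\na\wh u\|^2_{L^{2,\infty}(Q_1\cap\bH)}\leq C\Lambda$. The remaining layer $\{0<x_n<\va\}$ is controlled by \eqref{layer}. A finite covering of $\ol\om$ completes the proof. \qed

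\subsection{Proof of Theorem \ref{thmC}}

By \eqref{main}, $\mu_*(\om)\leq C\Lambda$. Properties (2) and (3) thus follow from Proposition~\ref{compact}. Since $|S_*|=0$, along a further subsequence $u_j\to u_*$ and $\na u_j\to\na u_*$ a.e.\ in $\om$. By \eqref{main}, the gradients are bounded in $L^q(\om)$ for all $q<2$. Vitali's convergence theorem gives strong convergence in $W^{1,q}(\om)$, and hence convergence of the traces. The weak-$L^2$ bound passes to the limit by Fatou's lemma. \qed

\section{Sharpness: Proof of Theorem \ref{thmD}}\label{secsharp}

The datum runs along longer and longer geodesics of $\wt\cN$ on smaller and smaller patches. Data of this kind were used by Bethuel \cite{Bet14} as an obstruction to the extension of traces. We only use Lemmas~\ref{lower} and~\ref{ext}, which hold for every $\cN$.

\begin{proof}[Proof of Theorem~\ref{thmD}]
We work in the coordinates of a chart $\Psi$ as above, and write $x=(x',x_n)$.

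\smallskip\noindent\textbf{Step 1. The datum.} The manifold $\wt\cN$ is complete and noncompact, so it contains a minimizing ray $\wt\gamma:[0,\infty)\to\wt\cN$ of unit speed. Let $\gamma:=\pi\wt\gamma$ and $y_0:=\gamma(0)$. For $j\geq1$, set
\[
\ell_j:=100^{-j},\qquad k_j:=j^{-2}\ell_j^{2-n}\geq1,\qquad a_j:=10\ell_je_1.
\]
The cubes $Q_{6\ell_j}(a_j)$ are disjoint. Let $\psi\in C_c^\infty((-2,2)^{n-1},[0,1])$ equal $1$ on $[-1,1]^{n-1}$. Define
\[
\psi_j(x'):=k_j\psi\Big(\frac{x'-a_j'}{\ell_j}\Big),\qquad g:=\gamma\circ\sum_j\psi_j,
\]
and let $g=y_0$ outside the chart. This map is locally Lipschitz away from $\Psi(0)$.

Let $G:=y_0+(1-k_j|x_n|/\ell_j)_+(g(x')-y_0)$ on $Q_{2\ell_j}(a_j)$, and $G:=y_0$ elsewhere. In the $j$-th cube, $|\na G|\leq Ck_j/\ell_j$, and $\na G$ vanishes outside a set of measure $C\ell_j^n/k_j$. Thus
\[
\int_{Q_{2\ell_j}(a_j)}|\na G|^2\leq Ck_j\ell_j^{n-2}=Cj^{-2}.
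\]
Hence $G\in H^1(\om_{t_0})$, and its trace $g$ belongs to $H^{1/2}(\pa\om,\cN)$.

\smallskip\noindent\textbf{Step 2. The energy.} Fix $J\geq1$. On the first $J$ cubes, replace $G$ by the $\cN$-valued Lipschitz map $\gamma\big((1-|x_n|/\ell_j)_+\psi_j(x')\big)$. Apply Lemma~\ref{ext} to the resulting extension of $g$. The maps $V_a$ agree with it on these $J$ cubes. By minimality,
\[
E_\va(u_\va,\om)\leq C_J+CL_\va(1)\sum_{j>J}j^{-2}.
\]
Since $J$ is arbitrary, $E_\va(u_\va,\om)=o(|\log\va|)$.

\smallskip\noindent\textbf{Step 3. The lower bound.} Fix $j$. For $y\in a_j'+(-\ell_j,\ell_j)^{n-1}$ and $\rho\in(3\ell_j,4\ell_j)$, consider the square
\[
F_{y,\rho}:=\{(y+se_1,t):0\leq s,t\leq\rho\}.
\]
On its bottom side, $u_\va=g$ is Lipschitz and lifts to a path from $\wt\gamma(k_j)$ to $\wt\gamma(0)$.

By Fubini's theorem and Step~2, the mean over $(y,\rho)$ of $E_\va(u_\va,F_{y,\rho})+\rho E_\va(u_\va,\pa F_{y,\rho})$ is $o(|\log\va|)$. By Lemma~\ref{lower}, for small $\va$, the loop $u_\va|_{\pa F_{y,\rho}}$ is trivial for at least half of the parameters. For these parameters, $\Pi u_\va$ lifts on the other three sides to a path from $\wt\gamma(0)$ to $\wt\gamma(k_j)$. This path has length at least $k_j$. Averaging over $(y,\rho)$ gives
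\[
\int_{Q_{6\ell_j}(a_j)\cap\{x_n>0\}}|\na u_\va|\geq ck_j\ell_j^{n-1},
\]
with $c$ independent of $j$. By H\"older's inequality,
\[
\liminf_{\va\to0^+}\|\na u_\va\|_{L^q(\om)}\geq ck_j\ell_j^{\frac nq-1}=cj^{-2}\ell_j^{\frac nq-(n-1)}.
\]
If $q>\frac n{n-1}$, the right side tends to $+\infty$ as $j\to\infty$.
\end{proof}

\end{document}
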